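\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Doubly exponential confinement close to complex unstable fixed points of 4D symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytic 4D symplectic maps near a direct transition of a fixed point from stability to complex instability, with no resonance of order at most four. We prove that on both sides of the transition every nearby orbit, ordered or chaotic, follows a single torus, which may be pinched or reduced to a circle or a point. If the eigenvalues collide at a Diophantine angle, the distance from this torus remains exponentially small for a doubly exponential number of iterations. No condition is imposed on the terms of higher order. The tori and disks found numerically with the color and rotation method are therefore universal features of this transition. We verify the hypotheses for the generalized standard map in which they were observed.
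\end{abstract}

\noindent\textit{Keywords}: 4D symplectic maps, complex instability, Hamiltonian Hopf bifurcation, Nekhoroshev theory.

\section{Introduction}
\label{intro}

Zachilas, Katsanikas and Patsis [2012] examined the orbits near a fixed point of a 4D symplectic map with the color and rotation method of Patsis and Zachilas [1994]. Around a stable point they found tori. Just after the transition to complex instability they found a disk, or ``confined torus''. On both objects the color, which represents the fourth coordinate, varies smoothly, so the consequents appear to lie on a surface. The same figures occur in galactic potentials [Katsanikas et al. 2011], and the authors suggested that they are generic. The disk is the more surprising one. Its fixed point is unstable, its measured Lyapunov number is positive, and invariant 2D tori cannot enclose a region of a 4D space.

The long confinement has been observed many times, from Pfenniger [1985] and Jorba and Oll\'e [2004] to St\"ober and B\"acker [2021], who studied the eventual escape numerically. The formal normal form is integrable for an irrational collision angle [Bridges et al. 1995]. Oll\'e et al. [2005] bounded its remainder for a periodic orbit with a Diophantine collision. Their bound is smaller than any power of the distance, but is not exponentially small. They later proved that most tori of the normal form persist [Oll\'e et al. 2008], which leaves out the chaotic orbits. For equilibria with two degrees of freedom, KAM tori separate the energy levels and give stability at the transition [Lerman and Markova 2009], but this argument fails for 4D maps. Doubly exponential stability is known near KAM tori [Morbidelli and Giorgilli 1995] and near Diophantine elliptic points whose Birkhoff normal form satisfies a generic condition [Bounemoura et al. 2015]. These theorems cover neither a collision of eigenvalues nor an unstable point.

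Our goal is to prove that the observed surfaces are universal near the transition and to bound their lifetime from below. Let $\rho$ be the size of the structure. For the disk it is of the order of the square root of the distance from the critical parameter. For a Diophantine collision with exponent $\tau$ we show that \emph{every} orbit stays within
\[
\exp\big(-c\rho^{-1/(\tau+1)}\big)\quad\text{of one surface for}\quad \exp\exp\big(c\rho^{-1/(\tau+1)}\big)\quad\text{iterations.}
\]
This is the form of the time estimate of Bounemoura et al. [2015] for elliptic points. Here it holds although the fixed point may be unstable, and the only nonlinear hypothesis is the sign of one coefficient. Without the Diophantine condition we obtain exponentially long times.

In Sec.~\ref{meth} we describe the method and in Sec.~\ref{map} the maps. The theorem is stated and proved in Sec.~\ref{res}, and the conclusions are listed in Sec.~\ref{concl}.

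\section{A short description of the method}
\label{meth}

We follow the two-step scheme of Morbidelli and Giorgilli [1995]. We first reduce the map to an integrable system with an exponentially small remainder. A weighted scaling makes the Jordan block a small term, so that it causes no loss in this step. We then prove an estimate of the type of Nekhoroshev [1977]. The integrable system is not convex, and the orbits that draw the disk lie next to a singular level set. We therefore have to establish a form of steepness everywhere, with bounds that are uniform up to the singularity. To use it we approximate the frequencies by rationals, as in Lochak [1992], twice along the orbit, as in Bounemoura and Niederman [2012]. For Lochak's method in the setting of maps see also Gelfreich and Vieiro [2024].

Both steps use the following version of the averaging theorem of Neishtadt [1984]. Throughout, $c$ and $C$ are positive constants that do not depend on the small parameters. Hamiltonians are real for real arguments and piecewise continuous in time.

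\begin{lemma}
\label{av}
Let $D_s\subset\mathbb C^4$, $1\le s\le2$, be open sets, invariant under complex conjugation, such that $D_{s'}$ contains the $(s'-s)w$-neighborhood of $D_s$ for $s<s'$. Write $|\cdot|_s$ for the supremum on $D_s$. Let $N(z)$ and $F(z,t)$ be holomorphic on $D_2$, where $F$ has period $n$ in $t$ and time average $\bar F$. Suppose that
\[
|F|_2\le\varepsilon,\qquad |\{f,N\}|_s\le\frac{\kappa\,|f|_{s'}}{s'-s}\quad\text{for all holomorphic }f .
\]
There is an absolute constant $c_1>0$ with the following property. If $m\ge1$ is an integer and $mn(\kappa+\varepsilon/w^2)\le c_1$, then an $n$-periodic canonical change $\Psi_t:D_{3/2}\to D_2$ transforms $N+F$ into $N+Z(z)+F_m(z,t)$, where on $D_{3/2}$
\[
|\Psi_t-\mathrm{id}|\le Cn\varepsilon/w,\qquad |Z-\bar F|\le C\varepsilon/m,\qquad |F_m|\le2^{-m}\varepsilon .
\]
It is injective on $D_{5/4}$, and $\Psi_t(D_{5/4})\supset D_1$.
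\end{lemma}

\begin{proof}
Put $d_j=(1/m+2^{-j/2})/20$, $s_0=2$ and $s_{j+1}=s_j-2d_j$. Then $s_m>3/2$. Start from $Z_0=0$, $F_0=F$. Suppose that after $j$ steps the Hamiltonian is $N+Z_j+F_j$, with $Z_j=\sum_{i<j}\bar F_i$ and $\varepsilon_i:=|F_i|_{s_i}\le2^{-i}\varepsilon$ for $i\le j$. Then $\sum_{i\le j}\varepsilon_i/d_i\le C\varepsilon$ and $\varepsilon_j/d_j^2\le C\varepsilon$. In particular $|\nabla Z_j|_{s_j}\le C\varepsilon/w$.

Let $\chi$ be the primitive in $t$ of $F_j-\bar F_j$ with zero average. We have $|\chi|_{s_j}\le2n\varepsilon_j$, hence $|\nabla\chi|_{s_j-d_j}\le Cn\varepsilon_j/(wd_j)<wd_j$. So the flow $\phi^u$ of $\chi$ at frozen $t$ maps $D_{s_{j+1}}$ into $D_{s_j-d_j}$ for $0\le u\le1$. The change $\phi^1$ gives the Hamiltonian $N+Z_{j+1}+F_{j+1}$, with
\[
F_{j+1}=\int_0^1\Big(\{N+Z_j+F_j,\chi\}\circ\phi^u-(F_j-\bar F_j)\circ\phi^u+(F_j-\bar F_j)\Big)\,du .
\]
Cauchy's inequality gives
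\[
\varepsilon_{j+1}\le Cn\varepsilon_j\Big(\frac{\kappa}{d_j}+\frac{\varepsilon}{w^2d_j}+\frac{\varepsilon_j}{w^2d_j^2}\Big)\le\frac{Cc_1}{md_j}\,\varepsilon_j\le\frac{\varepsilon_j}2 .
\]
For $j=0$ this also gives $\varepsilon_1\le C\varepsilon/m$, and so the bound on $Z=Z_m$. The displacements add up to at most $Cn\varepsilon/w\le Cc_1w$. The last assertion follows from Cauchy's inequality and the contraction principle.
\end{proof}

The construction respects symmetries. Suppose that a linear canonical map $R$ preserves $N$ and the sets $D_s$, and that $F(z,t+1)=F(Rz,t)$. Then every $\chi$ and $F_j$ satisfies the same relation. Hence $Z\circ R=Z$ and $\Psi_{t+1}=R^{-1}\Psi_tR$.

\section{The maps}
\label{map}

We consider a real-analytic one-parameter family $T$ of 4D symplectic maps that fix the origin. At the critical parameter the linear part has double eigenvalues $e^{\pm i\theta}$, $0<\theta<\pi$, and is not diagonalizable. We assume
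\begin{equation}
\label{nonres}
e^{ij\theta}\ne1,\qquad j=1,2,3,4 .
\end{equation}
Let $z=(q,p)\in\mathbb R^2\times\mathbb R^2$. The flow of $S=q_1p_2-q_2p_1$ is the simultaneous rotation $R_t$ of $q$ and $p$. Give $q$ weight 1, give $p$ and the parameter weight 2, and let $O_j$ denote terms of weight at least $j$. In suitable coordinates, canonical up to a constant factor,
\begin{equation}
\label{nf}
T(q,p)=R_\theta\big(q+p+O_3,\ \ p+\mu q-b|q|^2q+O_4\big),
\end{equation}
where $\mu$ is a constant multiple of the deviation of the parameter from its critical value.

This is the beginning of the standard normal form [Bridges et al. 1995], and we recall how it arises. The critical linear part has the Williamson form $R_\theta(q+p,p)$, and (\ref{nonres}) allows us to remove the quadratic terms of the critical map. In $R_\theta^{-1}T-\mathrm{id}$, the terms of weight 2 in the first component and of weight 3 in the second then form the vector field of a Hamiltonian of weight 4. Conjugation by the time-one map of a polynomial $\chi$ of weight 4 adds $\chi-\chi\circ R_\theta$ to this Hamiltonian. By (\ref{nonres}) we can thus replace it by its average over rotations, and this gives (\ref{nf}).

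We call the transition \emph{direct} if $\mu$ is a nonzero multiple of the deviation and $b>0$. The origin is then linearly stable for small $\mu<0$ and complex unstable for small $\mu>0$.

The map of Pfenniger [1985] and Zachilas et al. [2012] is
\begin{equation}
\label{zkp}
\begin{aligned}
x_1'&=x_1+K\sin x_2'+L\sin(x_2'+x_4'),&\qquad x_2'&=x_1+x_2,\\
x_3'&=x_3-L\sin(x_2'+x_4'),& x_4'&=x_3+x_4 .
\end{aligned}
\end{equation}
Let $-8<K<0$, $L=-K/4+\lambda$ and $\cos\theta=1+K/4$. Along an orbit, $a=x_2+x_4$ (weight 1) and $d=x_2-x_4$ (weight 2) satisfy
\begin{align*}
a_{n+1}-2a_n\cos\theta+a_{n-1}&=\tfrac K2d_n+O_3,\\
d_{n+1}-2d_n\cos\theta+d_{n-1}&=2\lambda a_n+\tfrac K{16}a_n^3+O_4 .
\end{align*}
Put $\hat a_n=(a_{n+1}-e^{-i\theta}a_n)/(i\sin\theta)$. Then $a_n=\re(e^{i\theta}\hat a_{n-1})$, and $\hat a_n-e^{i\theta}\hat a_{n-1}$ is the first right hand side divided by $i\sin\theta$. Define $\hat d_n$ in the same way. With $\mathbb R^2=\mathbb C$, the variables $q=\hat a$ and $p=K\hat d/(4i\sin\theta)$ are canonical, up to a factor, for the invariant form $dx_1\wedge dx_2-dx_3\wedge dx_4$. Averaging over rotations replaces $\re u$ by $u/2$ and $(\re u)^3$ by $\frac38|u|^2u$. We obtain (\ref{nf}) with
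\begin{equation}
\label{coef}
\mu=\frac{-K\lambda}{4\sin^2\theta}=\frac{4\lambda}{8+K},\qquad b=\frac{3K^2}{512\sin^2\theta}=\frac{3|K|}{32(8+K)} .
\end{equation}
So (\ref{zkp}) satisfies (\ref{nonres}) and has a direct transition for all $K\in(-8,0)$ other than $-4$ and $-6$.

We return to a general direct transition and make $b=1$ by a dilation. For a parameter $\mu$ and an initial condition $(q,p)$ define
\[
\rho=(\mu^2+|q|^4+|p|^2)^{1/4},\qquad\sigma=\mu/\rho^2\in[-1,1].
\]
From now on we use the \emph{scaled variables} $(q/\rho,p/\rho^2)$, which we again call $z=(q,p)$. The initial condition satisfies $\sigma^2+|q|^4+|p|^2=1$. Put
\[
G_\sigma=\tfrac12|p|^2-\tfrac\sigma2|q|^2+\tfrac14|q|^4 .
\]
On any fixed complex ball, for small $\rho$, the map $R_\theta^{-1}T$ has a generating function $q\cdot p'+\rho f(q,p')$ with $f=G_\sigma+O(\rho)$. For $0\le t\le1$, apply the map generated by $q\cdot p'+t\rho f$ and then $R_{\theta t}$. This isotopy shows that $T$ is the time-one map of a Hamiltonian
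\begin{equation}
\label{susp}
H(z,t)=\theta S+\rho G_\sigma+O(\rho^2),
\end{equation}
holomorphic in $z$. We extend it to have period 1 in $t$.

\section{4D phase space close to the transition}
\label{res}

\begin{theorem}
Let $T$ have a direct transition satisfying (\ref{nonres}). There are $c,C,\rho_0>0$ such that the following holds, in the scaled variables, for every $\mu$ and every initial condition $z$ with $0<\rho<\rho_0$. There is a set $\Sigma\ni z$ in the ball of radius $C$, which is a 2D torus, a pinched torus, a circle or a point, such that
\begin{equation}
\label{main}
\dist(T^jz,\Sigma)\le\eta\qquad\text{for all }|j|\le e^{1/\eta}.
\end{equation}
\begin{enumerate}
\item[(a)] For every $\theta$ this holds with $\eta=\rho^c$.
\item[(b)] If $|n\theta-2\pi k|\ge\gamma n^{-\tau}$ for some $\gamma>0$, $\tau\ge1$ and all integers $k$ and $n\ge1$, it holds with $\eta=\exp(-c\rho^{-1/(\tau+1)})$.
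\item[(c)] If $\theta/2\pi$ is rational, then in addition $|T^jz|\le C$ for all $|j|\le e^{c/\rho}$.
\end{enumerate}
\end{theorem}

Part (c) is a direct consequence of Neishtadt's averaging. We include it because Zachilas et al. [2012] used a rational angle. The sign of $b$ is essential. For $b<0$ the quartic term of $G_\sigma$ changes sign and the limiting flow has unbounded solutions, so some orbits leave any given ball after $O(1/\rho)$ iterations.

In Secs.~\ref{lev}--\ref{dri}, $G$ is any rotation invariant holomorphic function on a fixed large polydisc, with $G(0)=0$ and $|G-G_\sigma|\le\delta_0$. Here $|\sigma|\le1$ and $\delta_0$ is a small constant. All estimates are uniform in $G$ and $\sigma$. We write $v=(E,S)$ for the value of the pair $(G,S)$. A value is \emph{admissible} if it is taken at a real point and $c_0\le|\sigma|+|v|\le C_0$. We fix $c_0<1$ and $C_0$ so that
\begin{equation}
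\label{shell}
\tfrac12\le\sigma^2+|q|^4+|p|^2\le2
\end{equation}
implies $2c_0\le|\sigma|+|v|\le C_0-1$. This is possible because $G_0$ vanishes only at the origin. Real points with admissible values lie in a fixed ball, well inside the polydisc. The value $v=0$ with $\sigma>0$ is called \emph{singular}.

\subsection{The level sets}
\label{lev}

Put $X=|q|^2$, $Y=|p|^2$ and $U=q\cdot p$, so that $XY=U^2+S^2$. An invariant monomial in $q_1\pm iq_2$, $p_1\pm ip_2$ is a product of $X$, $Y$ and $U\pm iS$. Hence $G-G_\sigma$ is a holomorphic function of $(X,Y,U,S)$, of size $O(\delta_0)$ on a large polydisc. The equation $G=E$ can be solved for $Y$:
\[
Y=Y(X,U,v)=2E+\sigma X-\tfrac12X^2+O(\delta_0).
\]
By Rouch\'e's theorem, the equation $U^2+S^2=XY(X,U,v)$ has two roots $U=U_*\pm\sqrt P$. The functions $U_*$ and $P$ are holomorphic in $(X,v)$, and
\[
U_*=O(\delta_0),\qquad P=-\tfrac12X^3+\sigma X^2+2EX-S^2+O(\delta_0),\qquad P(0,v)=-S^2 .
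\]
Since $Y(0,0,0)=0$, we also have $P(X,0)=O(X^2)$.

The function $P$ has three zeros in a large disk. At a real point with $S\ne0$ we have $X>0$, $P(X,v)\ge0$ and $P(0,v)<0$. So the zeros are real and
\[
r_0\le0\le r_1\le X\le r_2 .
\]
By continuity this also holds for $S=0$. For admissible values, $r_0=r_1$ occurs only at the singular value.

\begin{lemma}
\label{level}
The real level set $\Sigma_v$ of an admissible value is a pinched torus if $v$ is singular, and otherwise a torus, a circle or a point. If $v'$ is also admissible, every point of $\Sigma_{v'}$ is within $C|v-v'|^{1/12}$ of $\Sigma_v$.
\end{lemma}

\begin{proof}
The quotient of $\Sigma_v$ by rotations is the curve $U=U_*\pm\sqrt P$, $r_1\le X\le r_2$. It is an oval or a point. Rotations act freely away from the origin, and this gives the first assertion.

The zeros $r_i$ are those of a monic cubic whose coefficients are holomorphic in $v$. So they are H\"older in $v$ with exponent $1/3$. Given a point of the curve of $v'$, take the nearest $X$ in $[r_1(v),r_2(v)]$ and the same sign of $\sqrt P$. This changes $(X,Y,U,S)$ by $O(|v-v'|^{1/6})$. Finally, $X$, $Y$ and $U\pm iS$ are the entries of the matrix $\psi\psi^*$, where $\psi=(q_1+iq_2,p_1+ip_2)$. They determine $\psi$ up to a rotation, with H\"older exponent $1/2$.
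\end{proof}

\subsection{The action}
\label{act}

For $S\ne0$ and $r_1<r_2$, the function
\[
A^\circ(v)=\frac1\pi\int_{r_1}^{r_2}\sqrt P\,\frac{dX}X
\]
is twice the radial action, since $p_r\,dr=U\,dX/(2X)$. By the Liouville--Arnold theorem the flow of $A^\circ(G,S)$ has period $2\pi$. Let $A$ be analytic near some value and differ from $A^\circ$, on each side of $S=0$, by an integer multiple of $S$. The points with $S\ne0$ and $r_1<r_2$ are dense, so the flow of $A(G,S)$ also has period $2\pi$. We call such an $A$ a \emph{local action}.

\begin{lemma}
\label{action}
There is an integer $J$ with the following property. Let $\eta$ be small and let $v_*$ be admissible, with $|v_*|\ge\eta$. Then there is a local action $A$, holomorphic and bounded by $C$ on the complex ball $|v-v_*|<c\eta$, such that at the real points of this ball
\begin{enumerate}
\item[(i)] $A_E\ge c$ and $|\nabla A|\le C\log(1/\eta)$;
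\item[(ii)] $\det D^2A\le-c$;
\item[(iii)] $\max_{2\le j\le J}|\partial_e^jA|\ge c$ for every real unit vector $e$.
\end{enumerate}
\end{lemma}

Property (ii) is Kolmogorov's condition. At the regular values of $G_\sigma$ with $\sigma>0$, the ``champagne bottle'', it was proved by Georgiev in 1995 with Horozov's method [see Christov 2026]. Near a focus-focus value it is due to Zung [1996], and the form (\ref{log}) of the action there is also known [V\~u Ng\d{o}c 2003]. We give proofs because we need uniformity in $G$, as well as the values with $r_1=r_2$. The additional property (iii) implies that the graph of $A$ contains no straight segment. It takes the place of convexity.

\begin{proof}
\emph{Away from the singular value.} Let first $G=G_\sigma$. Consider a nonsingular value taken at a real point, with $(\sigma,v)\ne0$. Choose a contour that surrounds $[r_1,r_2]$, leaves $r_0$ outside and avoids $0$. Put $y=\sqrt P$ and
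\[
A=\frac1{2\pi}\oint y\,\frac{dX}X,\qquad I_k=\frac1{2\pi}\oint\frac{X^k\,dX}{y^3}.
\]
The pole at $X=0$, if enclosed, contributes $\pm S$ to $A$. So, with the proper orientation, $A$ is a local action, and
\begin{equation}
\label{period}
A_E=\frac{\sqrt2}\pi\int_{r_1}^{r_2}\frac{dX}{\sqrt{(X-r_0)(X-r_1)(r_2-X)}}>0 .
\end{equation}
For $r_1=r_2$ such integrals are understood as limits. The identity $\oint P'y^{-3}dX=0$ gives $I_2=\frac43(\sigma I_1+EI_0)$. Differentiating under the integral sign, we find
\begin{equation}
\label{second}
A_{EE}=-I_1,\qquad A_{ES}=SI_0,\qquad A_{SS}=-\tfrac13(4EI_0+\sigma I_1).
\end{equation}
The elementary symmetric functions of the $r_i$ are $2\sigma$, $-4E$ and $-2S^2$. With $u_i=I_1-r_iI_0$ it follows that
\begin{equation}
\label{det}
6\det D^2A=2\sigma I_1^2+8EI_0I_1-6S^2I_0^2=r_0u_1u_2+r_1u_0u_2+r_2u_0u_1 .
\end{equation}
For $f$ holomorphic inside the contour, with divided differences $f[\,\cdot\,]$,
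\[
\oint\frac{f(X)\,dX}{((X-r_1)(r_2-X))^{3/2}}=-2\int_{r_1}^{r_2}\frac{f[r_1,r_2,X]\,dX}{\sqrt{(X-r_1)(r_2-X)}} .
\]
Indeed, the left side vanishes for affine $f$, so we may subtract the linear interpolant. Up to a positive factor, $u_i$ is this integral for $f=(X-r_i)h$, where $h=(X-r_0)^{-3/2}$. For $i=0$ we have $f''>0$, so $u_0<0$. For $i=1,2$ the divided difference is $h[r_2,X]$ or $h[r_1,X]$. Both are negative, so $u_1,u_2>0$. Thus no term on the right of (\ref{det}) is positive. One of them is negative, because $r_0<r_1$. This proves $\det D^2A<0$.

Next suppose that $A$ is affine along a line $v+te$, $e=(e_1,e_2)$, for small $t$. If $e_2=0$, then by analyticity (\ref{period}) stays constant as $E$ increases, as long as the singular value is not met. But (\ref{period}) tends to infinity at the singular value. It tends to zero as $E\to\infty$, being at most $\sqrt{2/|r_0|}$. So $e_2\ne0$.

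By (\ref{second}), the differential
\begin{equation}
\label{form}
\Big(-\big(e_1^2+\tfrac13\sigma e_2^2\big)X+2e_1e_2S-\tfrac43e_2^2E\Big)\frac{dX}{y^3}
\end{equation}
then has zero period on a primitive cycle of the elliptic curve $y^2=P$. This persists under continuation in complex $t$, avoiding the finitely many zeros of the discriminant. For large $t$ the zeros of $P$ are asymptotic to the cube roots of $-2e_2^2t^2$, so one turn of $t$ around a large circle permutes them cyclically. The three nonzero homology classes modulo 2 correspond to the three pairs of zeros. Hence the turn takes our cycle to an independent one, and all periods of (\ref{form}) vanish.

The form (\ref{form}) has no residues, so it is exact. Its primitive that is odd in $y$ has at most simple poles at the points $y=0$ and no other poles. It is therefore $(\alpha_1X+\alpha_0)/y$, with differential
\[
\big(\alpha_1P-\tfrac12(\alpha_1X+\alpha_0)P'\big)\,dX/y^3 .
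\]
Comparing the coefficients of $X^3$ and then of $X^2$ gives $\alpha_1=\alpha_0=0$. So the bracket in (\ref{form}) vanishes for all $t$. Its derivative in $t$ is $\frac23e_1e_2^2$. Hence $e_1=0$, and then $\sigma=E=0$. The only real point with $G_0=0$ is the origin, so $(\sigma,v)=0$, which was excluded.

We have shown that in every direction some derivative of $A$ of order at least 2 is nonzero. On a compact set of such $(\sigma,v)$, a finite covering gives (i)--(iii) with fixed $J$ and $c$, on balls of fixed radius. With the same contours, these inequalities persist for all $G$ once $\delta_0$ is small. It remains to treat a fixed small neighborhood of the singular value.

\medskip
\emph{Near the singular value.} Here $\sigma\ge c_0/2$. For $X$ in a fixed small disk, write $P=QV^2$, where $Q=(X-r_0)(X-r_1)$, $V$ is holomorphic in $(X,v)$, and $V_0=V(0,v)$ is close to $\sqrt\sigma$. Put
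\[
r_c=\tfrac12(r_0+r_1),\qquad\zeta=r_c+iS/V_0 .
\]
Both are holomorphic in $v$ and vanish at $v=0$. For real $v$ we have $|\zeta|=(r_1-r_0)/2$, because $r_0r_1=-S^2/V_0^2$. Substitute
\[
X=r_c+\tfrac12\big(s+|\zeta|^2/s\big)=\frac{(s+\zeta)(s+\bar\zeta)}{2s}.
\]
Then $dX/\sqrt Q=ds/s$, and $X=r_1$ corresponds to $s=|\zeta|$. We have $QV/X=-S^2/(V_0X)+f(X)$ with $f$ holomorphic. The Laurent series of $f(X(s))$ is invariant under $s\mapsto|\zeta|^2/s$. Therefore
\begin{equation}
\label{laurent}
\sqrt P\,\frac{dX}X=-\frac{2S^2\,ds}{V_0(s+\zeta)(s+\bar\zeta)}+\Big(\beta+\sum_{j\ge1}\beta_j\big(s^j+|\zeta|^{2j}s^{-j}\big)\Big)\frac{ds}s ,
\end{equation}
with $\beta$ and $\beta_j$ holomorphic in $v$. Integrate from $|\zeta|$ to a fixed small $s_0$, using $\arg(|\zeta|+\zeta)=\frac12\arg\zeta$. The rest of the integral, up to the simple zero $r_2$, is holomorphic in $v$. We get
\[
\pi A^\circ=-\beta\log|\zeta|-S\arg\zeta+\text{a holomorphic function of }v .
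\]

By (\ref{laurent}), $\beta=\frac1{2\pi i}\oint\sqrt P\,dX/X$ over a small fixed circle around $0$, on which $\sqrt P\approx XV$. For $G=G_\sigma$, expanding the square root gives
\[
\beta=\sigma^{-1/2}E-\tfrac18\sigma^{-3/2}S^2+O(E^2+S^4).
\]
So, for small $\delta_0$, at $v=0$ and for all real unit $e$,
\begin{equation}
\label{curv}
\beta_E\ge c,\qquad|\partial_e\beta|+|\partial_e^2\beta|\ge c .
\end{equation}
Put $\xi=-\beta+iS$. On the complex curve $\zeta=0$ we have $\sqrt P=(X-r_c)V$, so $\beta=-r_cV_0=iS$ and $\xi=0$. Both $\xi$ and $\zeta$ have nonzero differential, so $\xi/\zeta$ is holomorphic and does not vanish. Consequently
\begin{equation}
\label{log}
\pi A=\re(\xi\log\xi)+B(v)
\end{equation}
defines a local action, with $B$ holomorphic and bounded on a fixed ball. Any branch of the logarithm may be used, since a change of branch adds a multiple of $2S$ to $A$. For complex $v$, $\re f$ stands for $\frac12\big(f(v)+\overline{f(\bar v)}\big)$.

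Let $v$ be real and $r=|v|$ small. Then $|\xi|$ is comparable to $r$. The holomorphy and boundedness of $A$, and (i), follow from (\ref{curv}) and (\ref{log}). Also $\pi D^2A=\re(d\xi\otimes d\xi/\xi)+O(\log(1/r))$, so
\[
\pi^2\det D^2A=-\beta_E^2/|\xi|^2+O\big(r^{-1}\log(1/r)\big).
\]
This gives (ii).

For (iii), restrict to the line $v+te$. On it $\xi$ has a single small complex zero $t_0$, and $|t_0|$ is comparable to $r$. Write $\xi=\xi_1(t-t_0)+\xi_2(t-t_0)^2+\cdots$ and
\[
W(t)=\pi(t-t_0)^2(t-\bar t_0)^2\,\partial_e^3A(v+te).
\]
For complex $|t|\le|t_0|/2$, formula (\ref{log}) gives
\[
W(t)=\re\big(-\xi_1(t-\bar t_0)^2+2\xi_2(t-t_0)(t-\bar t_0)^2\big)+O\big(r^4\log(1/r)\big).
\]
By Cauchy's inequality,
\[
W''(0)=2\,\partial_e\beta(0)+O(r),\qquad W'''(0)=-6\,\partial_e^2\beta(0)+O\big(r\log(1/r)\big).
\]
By (\ref{curv}), one of these two numbers is bounded away from zero. Both are combinations of $\partial_e^3A(v),\dots,\partial_e^6A(v)$ with bounded coefficients. This proves (iii).
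\end{proof}

\subsection{Absence of drift}
\label{dri}

\begin{proposition}
There are $\nu,\eta_0>0$ with the following property. Let $\eta<\eta_0$, $\eta\le\rho\le1$ and $0\le\theta\le2\pi$. Let $F(z,t)$ be holomorphic on the polydisc and of period 1 in $t$, with $|F|\le\varepsilon:=\eta^\nu$. Then every solution of $H=\theta S+\rho G+F$ that starts in the set (\ref{shell}) satisfies
\[
|v(t)-v(0)|<4\eta\qquad\text{for }|t|\le e^{1/\eta}.
\]
\end{proposition}

\begin{proof}
We treat $t>0$, the other case being the same. Suppose that $|v(t)-v(0)|$ reaches $4\eta$ in the stated time, and stop the solution at the first such moment. Until then $v(t)$ is admissible. If $|v(0)|\ge\eta$, put $v_*=v(0)$. Otherwise let $v_*$ be the first value at distance $2\eta$ from $v(0)$. In both cases $|v_*|\ge\eta$, and the path later moves a distance at least $2\eta$ from $v_*$. Take $A$ from Lemma~\ref{action} and put $\Gamma(t)=(v(t),A(v(t)))\in\mathbb R^3$. We will show that a piece of $\Gamma$ is too straight to satisfy (iii).

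\medskip
\emph{Step 1: the torus action.} For $\varphi=(\varphi_1,\varphi_2)$, let $g_\varphi$ be the time-one map of $\varphi_1S+\varphi_2A(G,S)$. The flow of $\theta S+\rho G$ is $g_{t\omega(v)}$, where
\[
\omega=\big(\theta-\rho A_S/A_E,\ \rho/A_E\big),\qquad|\det D\omega|=\rho^2A_E^{-3}\,|\det D^2A| .
\]
Let $M$ be the set of real points with $|v-v_*|\le\eta^2$. There is $\Lambda=\eta^{-C}\ge\eta^{-3}$ such that:
\begin{itemize}
\item On the complex ball $|v-v_*|\le1/\Lambda$, the derivatives of $A$ up to order $J+1$ are at most $\Lambda$, and
\begin{equation}
\label{bilip}
\Lambda^{-1}|v-v'|\le|\omega(v)-\omega(v')|\le\Lambda|v-v'| .
\end{equation}
\item The map $(\varphi,z)\mapsto g_\varphi z$ is holomorphic on the complex $1/\Lambda$-neighborhood of $\mathbb R^2\times M$, with values in the polydisc and first derivatives at most $\Lambda$. It preserves $v$ and has period $2\pi$ in $\varphi_1$ and $\varphi_2$.
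\end{itemize}
The first statement follows from (i), (ii), $\rho\ge\eta$ and Cauchy's inequality. For the second, note that $g_\varphi$ is the flow of $G$ for the time $\varphi_2A_E$, followed by a rotation through $\varphi_1+\varphi_2A_S$. For bounded $\varphi$ this time is $O(\log(1/\eta))$, and the real orbits stay in a fixed ball. So Gronwall's inequality loses only a power of $\eta$. Periodicity extends from real to complex points by analyticity.

Set $\delta=\Lambda^{-7}$. The exponent $\nu$ is chosen last, so $\varepsilon$ is smaller than any of the fixed powers of $\delta$ that occur below.

\medskip
\emph{Step 2: approximate integrals.} For an integer $n\ge1$ and $k\in\mathbb Z^2$, define a linear form on $\mathbb R^3$ by
\[
\Phi_{n,k}(E,S,A)=n(\theta S+\rho E)-2\pi(k_1S+k_2A).
\]
Let $v'$ be a point of the path such that
\[
|v'-v_*|\le\delta,\qquad|n\omega(v')-2\pi k|\le\delta,\qquad n\le C\delta^{-10}.
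\]
We claim that $\Phi_{n,k}(\Gamma(t))$ varies by at most $\varepsilon^{1/2}$ on any time interval on which $|v(t)-v'|\le\delta/n$.

Put $\omega_0=2\pi k/n$ and pass to the frame moving with $g_{t\omega_0}$. This does not change $v$. The Hamiltonian becomes $N+F(g_{t\omega_0}z,t)$, with $N=\Phi_{n,k}(G,S,A)/n$, and it has period $n$. Let $M'\subset M$ be the set of real points with $|v-v'|\le\delta/n$, and put
\[
D_s=\{g_\varphi z:\ |\im\varphi|<s\Lambda^{-3},\ \dist(z,M')<s\delta/n\}.
\]
These sets are invariant under the real action and lie within $C\Lambda^{-2}$ of $M$. The bound on the derivative of $g_{-\varphi}$ shows that they satisfy the hypothesis of Lemma~\ref{av} with $w=\delta/(n\Lambda)$.

On $D_2$ we have $|v-v'|\le C\delta/n$, hence $|\omega-\omega_0|\le C\Lambda\delta/n$. Moreover
\[
\{f,N\}=(\omega-\omega_0)\cdot\partial_\varphi(f\circ g_\varphi)|_{\varphi=0}.
\]
Cauchy's inequality in $\varphi$ allows us to take $n\kappa=C\Lambda^4\delta=C\Lambda^{-3}$. So Lemma~\ref{av} applies with $m=\lfloor\Lambda^2\rfloor$.

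On the given interval the solution is in $M'\subset D_1$. In the new coordinates it is therefore in $D_{5/4}$, where $|\frac d{dt}(N+Z)|=|\{N+Z,F_m\}|\le C2^{-m}\varepsilon$. Since $2^{-m}e^{1/\eta}\le1$, the function $N+Z$ varies by $O(\varepsilon)$. Dropping $Z$, undoing $\Psi_t$ and multiplying by $n$, we find that $\Phi_{n,k}$ varies by at most $\varepsilon\Lambda^C\le\varepsilon^{1/2}$. This proves the claim.

\medskip
\emph{Step 3: two independent integrals.} By Dirichlet's theorem there is $(n,k)$ with $n\le C\delta^{-2}$ and $|n\omega(v_*)-2\pi k|\le\delta$. Follow the path from $v_*$ until it first reaches the distance $\delta/(2n)$. By (\ref{bilip}), $n\omega$ changes by at least $\delta/(2\Lambda)$. So at one of the two ends of this arc, which we call $v_1$,
\[
|n\omega(v_1)-2\pi k|\ge\delta/(4\Lambda)\ge\delta^2 .
\]
Apply Dirichlet's theorem again to get $(n',k')$ with $n'\le C\delta^{-10}$ and $|n'\omega(v_1)-2\pi k'|\le\delta^5$. If $(n',k')$ were proportional to $(n,k)$, the left side would be at least $\delta^2/n\ge c\delta^4$. So the two integer vectors are independent. The linear map $(n,k)\mapsto\Phi_{n,k}$ has bounded norm and determinant $4\pi^2\rho$. Hence $|\Phi_{n,k}\wedge\Phi_{n',k'}|\ge c\rho$.

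\medskip
\emph{Step 4: the contradiction.} Put $\ell=\delta^{12}$ and follow the path from $v_1$ until it first reaches the distance $\ell$. On this arc Step 2 applies to $\Phi_{n,k}$ with $v'=v_*$, and to $\Phi_{n',k'}$ with $v'=v_1$. Both forms have norm $O(\delta^{-10})$. So $\Gamma(t)$ stays within $C\varepsilon^{1/2}\delta^{-10}/\rho\le\varepsilon^{1/3}$ of a straight line through $(v_1,A(v_1))$.

Along the arc $v$ moves by $\ell$ and $A$ by at most $\Lambda\ell$. The line therefore has a direction $(e,\alpha)$ with $|e|=1$ and $|\alpha|\le2\Lambda$. We orient it toward the end of the arc. By continuity, the projection of the arc on the line covers the points $(v_1,A(v_1))+s(e,\alpha)$, $0\le s\le\ell/2$. Thus
\[
|A(v_1+se)-A(v_1)-\alpha s|\le2\Lambda\varepsilon^{1/3},\qquad0\le s\le\ell/2 .
\]
Expand the function on the left to degree $J$ in $s$. By (iii), one coefficient has modulus at least $c$. By equivalence of norms on polynomials of degree $J$, the Taylor polynomial reaches a modulus of at least $c\ell^J$ on $[0,\ell/2]$. The remainder is $O(\Lambda\ell^{J+1})$, which is much smaller. Hence $c\ell^J\le2\Lambda\varepsilon^{1/3}$, and this is false for large $\nu$.
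\end{proof}

\subsection{Proof of the theorem}

In each case we start from (\ref{susp}) and pass to a frame rotating with $R_{2\pi kt/n}$, for suitable integers $n$ and $k$. The Hamiltonian becomes
\begin{equation}
\label{rot}
(\theta-2\pi k/n)S+F(z,t),\qquad F=\rho G_\sigma+O(\rho^2).
\end{equation}
Here $F(z,t+1)=F(R_{2\pi k/n}z,t)$, so $F$ has period $n$. As the sets $D_s$ we use large fixed polydiscs in the variables $q_1\pm iq_2$, $p_1\pm ip_2$.

(a) Take $n=\lfloor1/\rho\rfloor$, and $k$ such that $\theta'=n\theta-2\pi k\in[0,2\pi)$. In the time $t/n$ the Hamiltonian is $\theta'S+n\rho G_\sigma+O(\rho)$, with period 1 and $\frac12\le n\rho\le1$. Apply the Proposition with $G=G_\sigma$ and with $\eta'=(C\rho)^{1/\nu}$ in place of $\eta$. By Lemma~\ref{level} the orbit stays within $C\eta'^{1/12}$ of its initial level set for at least $e^{1/\eta'}$ iterations. This set is rotation invariant, so (\ref{main}) follows with $\eta=\rho^c$.

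(b) Put $\varrho=\rho^{1/(\tau+1)}$. Dirichlet's theorem gives coprime $n,k$ with $n\le\varrho^{-\tau}$ and $|n\theta-2\pi k|\le2\pi\varrho^\tau$. The Diophantine condition forces $n\ge c/\varrho$. Apply Lemma~\ref{av} to (\ref{rot}), with $N=(\theta-2\pi k/n)S$. We have $n\kappa\le C\varrho^\tau\le C\varrho$ and $n\rho\le\varrho$, so we may take $m=\lfloor c/\varrho\rfloor$. We obtain $\Psi_t=\mathrm{id}+O(\varrho)$ and $Z=\rho(G_\sigma+O(\varrho))$.

By the symmetry noted after Lemma~\ref{av}, $Z$ is invariant under $R_{2\pi/n}$. So every monomial of $Z$ that is not invariant under all rotations has degree at least $n$. On a smaller polydisc these monomials add up to $O(e^{-cn})$. Let $\rho G$ be the sum of the invariant monomials, without the constant term. Then $G=G_\sigma+O(\varrho)$.

Now return to the nonrotating frame. By the same symmetry, both the total change of variables and the new Hamiltonian have period 1. Thus $\Psi_0^{-1}T\Psi_0$ is the time-one map of
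\[
\theta S+\rho G+O(e^{-c/\varrho}).
\]
For small $\rho$ the point $\Psi_0^{-1}z$ satisfies (\ref{shell}), and the Proposition applies with $\eta'=e^{-c'/\varrho}\le\rho$ for some $c'>0$. Let $\Sigma$ be the image under $\Psi_0$ of the level set of $(G,S)$ through $\Psi_0^{-1}z$. By Lemma~\ref{level}, $\dist(T^jz,\Sigma)\le C\eta'^{1/12}$ for $|j|\le e^{1/\eta'}$. This gives (\ref{main}) with $\eta=e^{-c/\varrho}$, after decreasing $c$.

(c) Take $\theta=2\pi k/n$ and apply Lemma~\ref{av} with $N=0$ and $m=\lfloor c/\rho\rfloor$. Then $Z=\rho G_\sigma+O(\rho^2)$ and $\dot Z=O(\rho^22^{-m})$. So $G_\sigma$ varies by $O(\rho)$ for $|t|\le2^m$, as long as the solution is in $D_1$. The sublevel sets of $G_\sigma$ are uniformly bounded, so the solution stays in a fixed ball inside $D_1$ during this time. \qed

\subsection{The disk and its color}

On $\Sigma$ the pair $(G_\sigma,S)$ varies by $o(1)$ as $\rho\to0$. So $\Sigma$ lies close to an explicit level set. Let $\mu\to0^+$, and let the orbit start at an unscaled distance $o(\mu)$ from the fixed point. Then $\sigma\to1$ and $v\to0$, and the limiting level set is the pinched torus
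\[
p=\pm\sqrt{1-|q|^2/2}\;q,\qquad|q|^2\le2 .
\]
Before scaling, it consists of two sheets over a disk. Its radius is of order $\sqrt\mu$ and its height is of order $\mu$. This is the disky structure of the numerical studies. For the map (\ref{zkp}), formula (\ref{coef}) shows that its radius in the variable $x_2+x_4$ is asymptotic to $\sqrt{2\mu/b}=16\sqrt{\lambda/(3|K|)}$.

The set $\Sigma$ is analytic except at a pinch. Take any compact piece of it that a 3D projection embeds. On the consequents near this piece, the fourth coordinate is a smooth function of the other three, up to an error $O(\eta)$. This is the smooth color variation.

\section{Conclusions}
\label{concl}

We studied analytic 4D symplectic maps near a direct transition to complex instability without resonances of order at most four. The results are: (1) On both sides of the transition every orbit follows one torus, possibly pinched or degenerate, for an exponentially long time. (2) For a Diophantine collision the figure is exponentially thin and lasts for a doubly exponential time, whatever the terms of higher order. (3) For the map (\ref{zkp}) the first statement holds for all $K\in(-8,0)$ except possibly $-4$ and $-6$, and the second for almost every $K\in(-8,0)$. (4) The value $K=-2$ of Zachilas et al. [2012] has $\theta=\pi/3$. There, orbits that start within $O(\lambda)$ of the fixed point, with $\lambda=L-\frac12>0$ small, stay within $O(\sqrt\lambda)$ of it for at least $\exp(c/\sqrt\lambda)$ iterations. (5) The theorem applies to the corresponding transitions of periodic orbits in analytic 3D autonomous Hamiltonian systems, by taking the Poincar\'e map with the energy as parameter.

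The results are asymptotic. We have not computed $\rho_0$, so they do not certify a particular value such as $L=0.51$. We do not claim that an orbit fills $\Sigma$ or that the times are optimal. The ribbons and clouds seen at simple and double instability are outside the scope of the theorem.

\section{References}
\begin{enumerate}
\item Bounemoura A., Fayad B., Niederman L. [2015] ``Double exponential stability for generic real-analytic elliptic equilibrium points'', arXiv:1509.00285.
\item Bounemoura A., Niederman L. [2012] ``Generic Nekhoroshev theory without small divisors'', \textit{Ann. Inst. Fourier} \textbf{62}, 277-324.
\item Bridges T.J., Cushman R.H., MacKay R.S. [1995] ``Dynamics near an irrational collision of eigenvalues for symplectic mappings'', \textit{Fields Inst. Commun.} \textbf{4}, 61-79.
\item Christov O. [2026] ``Semi-global symplectic invariant of the champagne bottle'', arXiv:2605.21985.
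\item Gelfreich V., Vieiro A. [2024] ``Nekhoroshev theory and discrete averaging'', arXiv:2411.02190.
\item Jorba A., Oll\'e M. [2004] ``Invariant curves near Hamiltonian-Hopf bifurcations of four-dimensional symplectic maps'', \textit{Nonlinearity} \textbf{17}, 691-710.
\item Katsanikas M., Patsis P.A., Contopoulos G. [2011] ``The structure and evolution of confined tori near a Hamiltonian Hopf bifurcation'', \textit{Int. J. Bif. Chaos} \textbf{21}, 2321-2330.
\item Lerman L.M., Markova A.P. [2009] ``On stability at the Hamiltonian Hopf bifurcation'', \textit{Regul. Chaotic Dyn.} \textbf{14}, 148-162.
\item Lochak P. [1992] ``Canonical perturbation theory via simultaneous approximation'', \textit{Russ. Math. Surveys} \textbf{47}, No.6, 57-133.
\item Morbidelli A., Giorgilli A. [1995] ``Superexponential stability of KAM tori'', \textit{J. Stat. Phys.} \textbf{78}, 1607-1617.
\item Neishtadt A.I. [1984] ``The separation of motions in systems with rapidly rotating phase'', \textit{J. Appl. Math. Mech.} \textbf{48}, 133-139.
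\item Nekhoroshev N.N. [1977] ``An exponential estimate of the time of stability of nearly integrable Hamiltonian systems'', \textit{Russ. Math. Surveys} \textbf{32}, No.6, 1-65.
\item Oll\'e M., Pacha J.R., Villanueva J. [2005] ``Quantitative estimates on the normal form around a non-semi-simple $1:-1$ resonant periodic orbit'', \textit{Nonlinearity} \textbf{18}, 1141-1172.
\item Oll\'e M., Pacha J.R., Villanueva J. [2008] ``Kolmogorov-Arnold-Moser aspects of the periodic Hamiltonian Hopf bifurcation'', \textit{Nonlinearity} \textbf{21}, 1759-1811.
\item Patsis P.A., Zachilas L. [1994] ``Using color and rotation for visualizing four-dimensional Poincar\'e cross-sections'', \textit{Int. J. Bif. Chaos} \textbf{4}, 1399-1424.
\item Pfenniger D. [1985] ``Numerical study of complex instability: I. Mappings'', \textit{Astron. Astrophys.} \textbf{150}, 97-111.
\item St\"ober J., B\"acker A. [2021] ``Geometry of complex instability and escape in four-dimensional symplectic maps'', \textit{Phys. Rev. E} \textbf{103}, 042208.
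\item V\~u Ng\d{o}c S. [2003] ``On semi-global invariants for focus-focus singularities'', \textit{Topology} \textbf{42}, 365-380.
\item Zachilas L., Katsanikas M., Patsis P.A. [2012] ``The structure of phase space close to fixed points in a 4D symplectic map'', arXiv:1205.4575.
\item Zung N.T. [1996] ``Kolmogorov condition for integrable systems with focus-focus singularities'', \textit{Phys. Lett. A} \textbf{215}, 40-44.
\end{enumerate}

\end{document}
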